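\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setenumerate{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\iu}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title{Bulk-edge correspondence for Dirac--Landau operators with arbitrary local boundary conditions}
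\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a magnetic Dirac operator on a half-plane with the infinite mass boundary condition, the total edge current equals the magnetic derivative of a bulk trace, even without a spectral gap. We study this identity for an arbitrary local self-adjoint boundary condition. Suppose that near almost every boundary point the condition is Lipschitz or the resolvent is locally compact. Then the identity holds with an explicit correction, which is carried by the zigzag part of the boundary and is determined by the boundary values of the potential there. For every local boundary condition the edge current stays bounded as the cutoff at the boundary is removed, and for continuous potentials we find the optimal bound on the logarithmic mean of the defect. An exact formula needs some hypothesis: we construct a periodic local boundary condition for which the edge current does not exist. The main tool is an identity obtained by inserting one flux quantum near the boundary.
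\end{abstract}

\section{Introduction, setting and main results}

Cornean, Moscolari and Teufel \cite{CMT} derived the bulk-edge correspondence for magnetic Schr\"odinger operators from an identity that needs no spectral gap: magnetization equals total edge current. Cornean, Moscolari and S\o rensen \cite{CMS} proved this identity for Dirac--Landau operators with the infinite mass boundary condition, and they left the zigzag condition as an open problem. It has since been found that the zigzag condition changes the edge conductance in the gaps of the purely magnetic operator \cite{BCLRS}.

We determine what becomes of the gapless identity for general local boundary conditions. They may vary along the edge, pass through the zigzag values, or not be given by a pointwise relation at all. For the zigzag condition there are infinitely many states of bounded energy per unit length, so the trace-class estimates of \cite{CMS} fail. We work instead with the current density in the interior, and study its integral from a point to infinity as that point approaches the boundary.

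The remainder of this section contains the setting and the results. Section \ref{sec2} gives resolvent estimates which are uniform in the boundary condition. Section \ref{sec3} proves the flux insertion formula, Proposition \ref{prop:flux}. Theorems \ref{thm:local}, \ref{thm:main} and \ref{thm:counter} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\subsection{The setting}
We identify $x\in\R^2$ with $x_1+\iu x_2$, put $E=\{x_2>0\}$, and identify $\partial E$ with $\R$. Spinors are written $\psi=(u,v)$, and scalar products are antilinear in the first argument. With the Pauli matrices $\sigma_j$ and $\bar\partial=\frac12(\partial_1+\iu\partial_2)$, let
\[
\D=-\iu(\sigma_1\partial_1+\sigma_2\partial_2),\qquad \D(u,v)=-2\iu(\partial v,\bar\partial u).
\]
The bulk operator in $L^2(\R^2,\C^2)$ is $H_b=\D+bx_2\sigma_1+V$, where $b\in\R$ and $V$ is a bounded measurable function with values in the Hermitian $2\times2$ matrices.

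A \emph{local edge operator} is a self-adjoint extension $H$ in $L^2(E,\C^2)$ of $H_b|_{C_c^\infty(E,\C^2)}$ whose domain is invariant under multiplication by $C_c^\infty(\R^2)$. We write $H^0$ for the one with the infinite mass condition $u=v$ on $\partial E$. We single out two kinds of boundary points $t$.
\begin{itemize}
\item $t$ is a \emph{Lipschitz point} if there is a Lipschitz map $\gamma$, from a neighbourhood of $t$ to the projective line $\R\cup\{\infty\}$, such that $\dom(H)$ contains all Lipschitz spinors supported near $t$ with $v=\gamma u$ on $\partial E$. Here $\gamma=\infty$ means $u=0$. Since $H$ is symmetric, $\gamma$ is unique. The \emph{zigzag sets} are $Z_0=\{\gamma=0\}$ and $Z_\infty=\{\gamma=\infty\}$.
\item $t$ is a \emph{compact point} if $1_U(H-\iu)^{-1}$ is compact for some neighbourhood $U$ of $t$.
\end{itemize}
Every Lipschitz $\gamma$ on $\R$ does define a local edge operator, by the classical tangential mollifier argument \cite{LP}; our proofs do not use this fact. We say that $V$ has the \emph{boundary value} $V(t)$ at $t$ if $V(t+\epsilon\,\cdot)\to V(t)$ locally in measure on $E$ as $\epsilon\to0$.

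Interior regularity gives $\dom(H^2)\subset C(E)$. Hence, for a real Schwartz function $\varphi$, the operator $\varphi(H)$ has a continuous kernel on $E\times E$. Its current density along the edge is
\[
j_\varphi(x)=\tr\big(\sigma_1\varphi(H)(x,x)\big),
\]
and $j^0_\varphi$ is that of $H^0$. The difference of the currents flowing above a point $x\in E$ is
\begin{equation}\label{eq:M}
M_\varphi(x)=\int_{x_2}^\infty (j^0_\varphi-j_\varphi)(x_1+\iu s)\d s .
\end{equation}

\subsection{Main results}
The first theorem describes $M_\varphi$ near the boundary. It assumes neither periodicity nor a gap.

\begin{theorem}\label{thm:local}
Let $H$ be a local edge operator and $\varphi$ a real Schwartz function.
\begin{enumerate}
\item The integral \eqref{eq:M} converges absolutely, and $|M_\varphi(x)|\le C_N(1+x_2)^{-N}$ on $E$ for every $N$. The constant depends only on $N$, $b$, $\|V\|_\infty$ and $\varphi$.
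\item We have
\[
\lim_{\epsilon\to0}M_\varphi(t+\iu\epsilon)=\frac1{2\pi}\int_{\Lambda_t}\varphi(\lambda)\d\lambda
\]
at the following points, with $\Lambda_t$ independent of $\varphi$:
\begin{itemize}
\item at every Lipschitz point with $\gamma(t)\in\R\setminus\{0\}$, where $\Lambda_t=\emptyset$ if $\gamma(t)>0$ and $\Lambda_t=\R$ if $\gamma(t)<0$;
\item at every compact point, where $\Lambda_t$ is $\emptyset$ or $\R$;
\item at almost every zigzag point at which $V$ has a boundary value, where $\Lambda_t=(V_{11}(t),\infty)$ on $Z_0$ and $\Lambda_t=(-\infty,V_{22}(t))$ on $Z_\infty$.
\end{itemize}
\item If $V$ is continuous on $\overline E$, there are functions $\xi_x:\R\to[0,1]$, independent of $\varphi$, such that
\[
\lim_{\epsilon\to0}\frac1{|\log\epsilon|}\int_\epsilon^{1/2}\!\!\int_0^1\Big|M_\varphi(x)-\frac1{2\pi}\int\varphi\,\xi_x\d\lambda\Big|\frac{\d x_1\d x_2}{x_2}=0 .
\]
\end{enumerate}
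\end{theorem}

Now let $b>0$ and let $V$ be $\Z^2$-periodic. Let $f$ be a real Schwartz function, and let $g\in C^1([0,1])$ satisfy $g(0)=1$ and $g(1)=0$. Put $B_f(b)=\Tr(1_{[0,1]^2}f(H_b))$. By \cite[Theorem 1.3, Remark 1.2 and Lemma 3.3]{CMS}, $B_f$ is differentiable, $j^0_{f'}$ is locally integrable on $\overline E$, and
\begin{equation}\label{eq:CMS}
B_f'(b)=-\lim_{L\to\infty}\int_{[0,1]\times[0,L]}g(x_2/L)\,j^0_{f'}(x)\d x .
\end{equation}
For a general $H$ we remove a layer of width $\epsilon$ and define
\begin{equation}\label{eq:I}
I_\epsilon(f)=-\lim_{L\to\infty}\int_{[0,1]\times[\epsilon,L]}g(x_2/L)\,j_{f'}(x)\d x .
\end{equation}
The total edge current is the limit of $I_\epsilon(f)$ as $\epsilon\to0$, when it exists.

\begin{theorem}\label{thm:main}
Let $b$, $V$, $f$, $g$ be as above, and let $H$ be any local edge operator.
\begin{enumerate}
\item The limit \eqref{eq:I} exists, does not depend on $g$, and is bounded uniformly in $\epsilon\in(0,1]$ and in $H$.
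\item Suppose that almost every $t\in[0,1]$ is a Lipschitz point or a compact point, and that $V$ has boundary values almost everywhere on $Z_0\cup Z_\infty$. Then
\begin{equation}\label{eq:main}
\lim_{\epsilon\to0}I_\epsilon(f)=B_f'(b)-\frac1{2\pi}\int_{Z_0\cap[0,1]}f(V_{11}(t))\d t+\frac1{2\pi}\int_{Z_\infty\cap[0,1]}f(V_{22}(t))\d t .
\end{equation}
\item If $V$ is continuous, then with no assumption on the boundary condition
\begin{equation}\label{eq:sharp}
\limsup_{\epsilon\to0}\frac1{|\log\epsilon|}\int_\epsilon^1|I_s(f)-B_f'(b)|\frac{\d s}s\le\frac1{4\pi}\int_\R|f'(\lambda)|\d\lambda .
\end{equation}
The constant $1/(4\pi)$ is optimal.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:CMS} holds without correction for every local boundary condition with locally compact resolvent. It also holds for every piecewise Lipschitz condition whose zigzag sets are null, whatever local self-adjoint matching is imposed at the junctions. For the pure zigzag conditions, \eqref{eq:main} answers the first open question of \cite{CMS}.

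One would like an exact formula for all local boundary conditions. There is none, and the exceptional null set in Theorem \ref{thm:main}(ii) cannot be replaced by a set of small measure.

\begin{theorem}\label{thm:counter}
Let $V=0$, $f(0)\neq0$ and $0<\delta<1$. There is a local edge operator which commutes with the integer translations along the edge, has $\gamma=0$ outside $[0,\delta]+\Z$, and for which $I_\epsilon(f)$ has no limit as $\epsilon\to0$.
\end{theorem}

The hypothesis on $V$ in Theorem \ref{thm:main}(ii) cannot be dropped either; see Remark \ref{rem:V}.

\subsection{Comparison with previous results}
Apart from \cite{CMS}, the closest work is that of Barbaroux, Cornean, Le Treust, Raymond and Stockmeyer \cite{BCLRS}. They take $V=0$, a constant $\gamma$, and a function $f$ equal to $1$ near $n$ Landau levels and to $0$ near the others. From the dispersion curves they find that $2\pi$ times the edge current is $n-f(0)$ for $\gamma=0$, $n+f(0)$ for $\gamma=\infty$, and $n$ otherwise. For smooth $f$ this is a special case of \eqref{eq:main}. They also announce a more general treatment of the non-zigzag conditions.

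The dependence on the sign of $\gamma$ was observed for the massive operator without magnetic field by Gruber and Leitner \cite{GL}. General theories of the boundary contribution to the edge index are due to Kellendonk and Stoiber \cite{KS} and to Bal \cite{Bal}; see also \cite{JT}. These concern energies in a bulk gap. Gapless identities are known for Schr\"odinger operators \cite{CMT} and for lattice fermions \cite{LMTW}.

Our proofs borrow several ideas. The conjugation by $e^{h\sigma_3}$ is that of Aharonov and Casher \cite{AC}. Flux insertion is a classical approach to the quantum Hall effect; see \cite{DS} for a flux tube proof of the bulk-edge correspondence. Formula \eqref{eq:rank} is of Krein type, and $\xi_x$ is a rank-one spectral shift function. The functions used in Section \ref{sec6} are modelled on Khrushchev's simultaneous approximation \cite{Kh}.

\subsection{Open questions}
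\begin{enumerate}
\item Does \eqref{eq:main} hold when $\gamma$ is only continuous and has zigzag sets of positive measure?
\item We assume that $f$ decays. Can the full Dirac sea be included after a renormalization of both sides?
\end{enumerate}

\section{Local boundary conditions and resolvent differences}\label{sec2}

Put $A=b\max(x_2-1,0)$. We absorb the bounded term $b\min(x_2,1)\sigma_1$ into $V$, which changes neither its boundary values nor its continuity. Then $H=D+V$ and $H^0=D^0+V$, where $D$ and $D^0$ act as $\D+A\sigma_1$. Everything said about $D$ applies to $D^0$. The domain of $D$ lies in $H^1_{\rm loc}(E)$ and contains the $H^1$ spinors with compact support in $E$.

\subsection{Multipliers of the domain}
Let $\nabla^\perp=(\partial_2,-\partial_1)$ and $\beta_x(y)=(y-x)/(y-\bar x)$. Braces denote anticommutators.

\begin{lemma}\label{lem:mult}
Let $\theta$ and $h$ be bounded Lipschitz functions on $\overline E$ with $h|_{\partial E}=0$. Then $\theta$ and $h\sigma_3$ preserve $\dom(D)$, and
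\begin{equation}\label{eq:mult}
\iu[D,\theta]+\{D,h\sigma_3\}=\sigma\cdot(\nabla\theta+\nabla^\perp h).
\end{equation}
Let $a$ be a smooth bounded vector field which vanishes near $\partial E$ and outside a vertical strip, and for which $a_2$ and $\curl a$ have compact support. Then $a=\nabla\theta+\nabla^\perp h$ for such a pair, with $2\pi h=-\int\log|\beta_x|\curl a(x)\d x$.
\end{lemma}

\begin{proof}
The first claim is clear for $\theta\in C_c^\infty(\R^2)$ and $h\in C_c^\infty(E)$. General $\theta$ and $h$ are limits of such functions, with bounded almost everywhere convergence of the functions and their gradients, and $D$ is closed.

For the second claim, $\Delta h=-\curl a$, so $a-\nabla^\perp h$ is a gradient $\nabla\theta$. Since $\nabla h=O(|y|^{-2})$, integration along $\partial E$ and then vertically shows that $\theta$ is bounded.
\end{proof}

\subsection{Dissipative potentials}
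Fix $x\in E$ with $x_2\le1/2$. Let $\B=\B_x$ be the disc with centre $x$ and radius $x_2/2$, and let $\chi=1_{E\setminus\B}$. A matrix function $W$ is \emph{admissible}, with constant $\kappa\ge1$, if
\[
\|W(y)-\iu\kappa\|\le\kappa\ \text{ on }E,\qquad \Im W\ge\kappa^{-1}\ \text{ on }E\setminus\B .
\]
These conditions are convex. The first is equivalent to $W^*W\le2\kappa\Im W$, and also to $WW^*\le2\kappa\Im W$. We write $C_\kappa$ for bounds of the form $C\kappa^N$, with $C$ and $N$ independent of $x$ and of the boundary condition. Let $\N_W$ be the space of $L^2(E)$ solutions of $(\D+A\sigma_1-W)\psi=0$, with no boundary condition, and let $\Pi_W$ be the orthogonal projection onto it.

\begin{lemma}\label{lem:res}
Let $W$ be admissible. Then $R_W=(D-W)^{-1}$ exists and $\|R_W\|\le C\kappa$. The unit balls of $\N_W$ and $\N_{W^*}$ are locally equicontinuous, uniformly for fixed $\kappa$, and their elements satisfy
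\begin{equation}\label{eq:point}
|\psi(y)|\le C_\kappa\,y_2^{-1}e^{-cy_2/\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\B'$ be the disc with centre $x$ and radius $3x_2/4$, on which $A=0$. Poincar\'e's inequality, applied after a cutoff, gives $\|\psi\|_{L^2(\B)}\le C\|\chi\psi\|+Cx_2\|\D\psi\|_{L^2(\B')}$. By admissibility, $\|\chi\psi\|^2$ and $\|W\psi\|^2$ are at most $2\kappa\langle\psi,(\Im W)\psi\rangle$. Hence, for $\psi\in\dom(D)$,
\begin{equation}\label{eq:apriori}
\|\psi\|^2\le C\kappa\langle\psi,(\Im W)\psi\rangle+Cx_2^2\|(D-W)\psi\|^2,
\end{equation}
and the same holds with $W^*$ in the last term. Since $\langle\psi,(\Im W)\psi\rangle=-\Im\langle\psi,(D-W)\psi\rangle$, both $D-W$ and its adjoint are bounded below by $c/\kappa$.

Let $\psi\in\N_W$, and let $\eta(y_2)$ be bounded, Lipschitz and zero near $0$. Then $\eta\psi\in\dom(D)$ and $(D-W)\eta\psi=-\iu\eta'\sigma_2\psi$. Thus
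\begin{equation}\label{eq:agmon}
\|\eta\psi\|\le C\kappa\|\eta'\psi\| .
\end{equation}
Truncated exponential weights now give $\|e^{cy_2/\kappa}\psi\|\le C\kappa\|\psi\|$. Interior $W^{1,p}$ estimates on discs of radius $c\min(y_2,(\kappa+|b|y_2)^{-1})$ give \eqref{eq:point} and the equicontinuity. The argument for $W^*$ is the same.
\end{proof}

\subsection{Trace-class estimates}
The difference $K_W=R_W-R^0_W$ satisfies $K_W=\Pi_WK_W\Pi_{W^*}$. By Lemma \ref{lem:res} it has a continuous kernel, and
\begin{equation}\label{eq:diag}
|K_W(y,y)|\le C_\kappa\,y_2^{-2}e^{-cy_2/\kappa}.
\end{equation}
For a matrix function $P$ put $\|P\|_*=\|P/y_2\|_{L^2(E)}$. This norm is invariant under dilations and horizontal translations. By \eqref{eq:point}, $P\Pi_W$ and $\Pi_{W^*}P$ have Hilbert--Schmidt norm at most $C_\kappa\|P\|_*$. Therefore $PK_WQ$ is trace class, with trace norm at most $C_\kappa\|P\|_*\|Q\|_*$, and its trace is the integral of its kernel over the diagonal.

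\begin{lemma}\label{lem:cont}
Let $K_n=\Pi_nK_n\Pi'_n$ converge weakly to $K$. Here $\Pi_n,\Pi_n'$ project onto spaces whose unit balls are locally equicontinuous and satisfy $|\psi(y)|\le C/y_2$, uniformly in $n$. Then the kernels converge locally uniformly, and $wK_nw\to wKw$ in trace norm for every scalar $w$ with $\|w\|_*<\infty$.
\end{lemma}

\begin{proof}
The kernels are locally bounded and equicontinuous, which gives the first claim. Let $F$ be the finite rank projection which averages over the cells of a fine partition of a large compact subset of $E$. The Hilbert--Schmidt norms of $w(1-F)\Pi_n$ and $\Pi'_n(1-F)w$ can be made small uniformly in $n$. So $wK_nw$ is uniformly close in trace norm to $wFK_nFw$, which converges.
\end{proof}

The lemma applies when uniformly admissible potentials converge almost everywhere, because the resolvents then converge strongly.

Dropping the index $W$ on the right, we define
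\[
\tau_W(P)=\int_E\tr P(y)K(y,y)\d y,\qquad
\mathcal Q_W(P,Q)=\Tr(PKQR)+\Tr(QKPR^0).
\]
The form $\mathcal Q_W$ is symmetric, since $R=K+R^0$, and it is bounded by $C_\kappa\|P\|_*\|Q\|_*$. If $P$ and $Q$ are bounded and $P$ has compact support $\Sigma\subset E$, then $\mathcal Q_W(P,Q)=\Tr\big(P(RQR-R^0QR^0)1_\Sigma\big)$.

Let $W_s$ be a uniformly admissible path whose increments are $C^1$ for $\|\cdot\|_\infty+\|\cdot\|_*$. The resolvent identity reads
\[
K_{W_s}-K_{W_r}=K_{W_s}(W_s-W_r)R_{W_r}+R^0_{W_s}(W_s-W_r)K_{W_r}.
\]
If $Q$ is bounded and supported in a vertical half-strip at positive distance from $\partial E$, this identity and Lemma \ref{lem:cont} give
\begin{equation}\label{eq:deriv}
\partial_s\tau_{W_s}(Q)=\mathcal Q_{W_s}(Q,\partial_sW_s).
\end{equation}

\section{Inserting a flux quantum near the boundary}\label{sec3}

We keep $x$ fixed and put
\[
\beta=\beta_x,\qquad\omega=-\log|\beta|,\qquad S=-\omega\sigma_3 .
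\]
The function $\omega$ is positive and tends to zero at $\partial E$ and at infinity. The norm $\|\omega\|_*$ is finite and independent of $x$. Also, $\omega\ge\log3$ on $\B$ and $\omega\le\log5$ outside $\B$. The resolvent version of \eqref{eq:M} is the continuous function
\[
\mu(y;W)=2\pi\int_{y_2}^\infty\tr\sigma_1K_W(y_1+\iu s,y_1+\iu s)\d s .
\]

\subsection{Variation of the current}

\begin{lemma}\label{lem:var}
Let $W$ be admissible.
\begin{enumerate}
\item In the sense of distributions, $\Delta\mu(y;W)=4\pi\big(W_{11}(y)K_{11}(y,y)-W_{22}(y)K_{22}(y,y)\big)$.
\item If $W+P$ is admissible and $|P|\le C\omega$, then
\begin{gather*}
\mu(x;W+P)-\mu(x;W)=\int_0^1\mathcal V_{W+sP}(P)\d s,\\
\mathcal V_W(P):=\tau_W(\{P,S\})+\mathcal Q_W(P,\{W,S\}).
\end{gather*}
\end{enumerate}
\end{lemma}

With $T=\omega K\omega$, $p=P/\omega$ and $q=\{W,\sigma_3\}$, we can write
\begin{equation}\label{eq:V}
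\mathcal V_W(P)=-\Tr(\{p,\sigma_3\}T)-\Tr(pTqR)-\Tr(qTpR^0).
\end{equation}
In particular $|\mathcal V_W(P)|\le C_\kappa\|p\|_\infty$, uniformly in $x$.

\begin{proof}
For $\varrho\in C_c^\infty(E)$ let $a=(a_1,0)$ with $a_1(y)=2\pi\int_0^{y_2}\varrho(y_1,s)\d s$. Then $\int\varrho\,\mu=\tau_W(\sigma\cdot a)$. By Lemma \ref{lem:mult}, $\sigma\cdot a$ is given by \eqref{eq:mult} with $h=\int\log|\beta_{x'}|\varrho(x')\d x'$.

(i) Take $\varrho=\Delta h/2\pi$ with $h\in C_c^\infty(E)$. Then $\theta$ can be chosen to vanish near $\partial E$. For $\psi\in\N_W$ and $\psi'\in\N_{W^*}$, integration by parts gives $\langle\psi',\sigma\cdot a\,\psi\rangle=\langle\psi',\{W,h\sigma_3\}\psi\rangle$. Since $\tau_W(Q)=\Tr(K\Pi_{W^*}Q\Pi_W)$, we get $\int\varrho\,\mu=\tau_W(\{W,h\sigma_3\})$. This is (i).

(ii) First let $P$ have compact support in $E$. By \eqref{eq:deriv}, the derivative of $\int\varrho\,\mu$ in the direction $P$ is $\mathcal Q_W(P,\sigma\cdot a)$. By \eqref{eq:mult},
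\[
R\,\sigma\cdot a\,R=\iu[\theta,R]+\{h\sigma_3,R\}+R\{W,h\sigma_3\}R ,
\]
and the same identity holds for $R^0$. The term $\iu[\theta,K]$ contributes nothing, because $\theta$ commutes with $P$. Thus
\[
\mathcal Q_W(P,\sigma\cdot a)=\tau_W(\{P,h\sigma_3\})+\mathcal Q_W(P,\{W,h\sigma_3\}).
\]
We integrate along the segment from $W$ to $W+P$ and let $\varrho$ run through an approximate identity at $x$. Then $h\to-\omega$ in $\|\cdot\|_*$, and (ii) follows for compactly supported $P$. For general $P$, truncate to an exhaustion by compact sets. Both sides converge, by Lemma \ref{lem:cont}, \eqref{eq:diag} and \eqref{eq:V}.
\end{proof}

\subsection{The flux insertion formula}
Fix a smooth radial function $\phi_1$ with integral one and compact support in $\{|y|<1/2\}$. Put $\phi(y)=x_2^{-2}\phi_1((y-x)/x_2)$ and $e=(\phi,0)$. For an admissible $W$ \emph{which vanishes on $\B$}, define
\[
m(W)=\langle e,R_We\rangle,\qquad m^0(W)=\langle e,R^0_We\rangle,\qquad W_\alpha=e^{\alpha S}We^{\alpha S}\quad(0\le\alpha\le1).
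\]
The $W_\alpha$ are admissible with constant $C_\kappa$. We have
\begin{equation}\label{eq:Imm}
\Im m=\langle Re,(\Im W)Re\rangle=\langle R^*e,(\Im W)R^*e\rangle\ge c\kappa^{-3}.
\end{equation}
To see the lower bound, take a cutoff $\zeta$ equal to $1$ on $\B$ and supported in $\B'$. Then $1=\langle(\D-W^*)(\zeta,0),\chi Re\rangle\le C\kappa\|\chi Re\|$. We use the principal logarithm for $m$ and $m^0$.

\begin{proposition}\label{prop:flux}
For every admissible $W$ which vanishes on $\B$,
\begin{equation}\label{eq:flux}
\int_0^1\mu(x;W_\alpha)\d\alpha=\log m^0(W)-\log m(W).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a rank-one identity.} Let $G=\operatorname{diag}(\beta,1/\bar\beta)$. Then $W_1=G^*WG$, and $G^*(\D+A\sigma_1)G=\D+A\sigma_1$ away from $x$. We claim that
\begin{equation}\label{eq:rank}
\chi GR_{W_1}G^*\chi=\chi R_W\chi-\frac{|\chi R_We\rangle\langle\chi R_W^*e|}{m(W)} .
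\end{equation}
Let $F=\chi F$, $c=\langle e,R_WF\rangle/m$, and $\psi=(u,v)=R_W(F-ce)$. In $\B$ the function $u$ is holomorphic, and $u(x)=\langle e,\psi\rangle=0$. Also, $v+cv_\phi$ is antiholomorphic in $\B$, where
\[
v_\phi=\phi*\frac{\iu}{2\pi\bar y},\qquad -2\iu\partial v_\phi=\phi .
\]
Since $\phi$ is radial, $v_\phi=\iu/(2\pi(\bar y-\bar x))$ near $\partial\B$ and outside $\B$. Replace $v_\phi$ by this pole everywhere, and call the resulting spinor $(u,v^\sharp)$. It equals $\psi$ near $\partial\B$ and outside $\B$.

The spinor $\tilde\psi=G^{-1}(u,v^\sharp)=(u/\beta,\bar\beta v^\sharp)$ is smooth in $\B$ and is annihilated there by $\D$. The two entries of $G^{-1}$ agree on $\partial E$, so $\tilde\psi\in\dom(D)$ by Lemma \ref{lem:mult}. Hence $(D-W_1)\tilde\psi=G^*F$, which proves \eqref{eq:rank}.

\emph{Step 2: both sides have the same variation.} Let $P$ be bounded, compactly supported in $E$ and zero on $\B$, with $W+P$ admissible. Put $P_\alpha=e^{\alpha S}Pe^{\alpha S}$. Since $\partial_\alpha W_\alpha=\{W_\alpha,S\}$, formula \eqref{eq:deriv} gives
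\[
\partial_\alpha\tau_{W_\alpha}(P_\alpha)=\mathcal V_{W_\alpha}(P_\alpha).
\]
By Lemma \ref{lem:var}(ii), the derivative of the left side of \eqref{eq:flux} in the direction $P$ is therefore $\tau_{W_1}(G^*PG)-\tau_W(P)$. By \eqref{eq:rank} for $D$ and for $D^0$, this equals
\[
\frac{\langle e,R^0PR^0e\rangle}{m^0}-\frac{\langle e,RPRe\rangle}{m},
\]
which is the derivative of the right side. Both sides are continuous under almost everywhere convergence of uniformly admissible potentials. By convexity, their difference does not depend on $W$.

\emph{Step 3: the difference is zero.} Take $W=\iu\Omega\chi$ and let $\Omega\to\infty$. The admissibility constants are $O(\Omega)$, and $\Im W_\alpha\ge c\Omega$ outside $\B$. Let $\psi\in\N_{W_\alpha}$, and let $\eta$ be as in \eqref{eq:agmon}, with $\eta'$ supported in $\{0<y_2<x_2/2\}$. The imaginary part of $\langle\eta\psi,(D-W_\alpha)\eta\psi\rangle$ gives
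\[
\|\chi\eta\psi\|\le C\Omega^{-1}\|\eta'\psi\| .
\]
Iterate this with nested cutoffs, and use \eqref{eq:agmon} once at the end. We find that the norm of $\psi$ on $\{y_2>x_2/4\}$ is $O(\Omega^{-N})\|\psi\|$ for every $N$. All the constants in Lemma \ref{lem:res} are polynomial in $\Omega$. Hence $\mu(x;W_\alpha)$ and $m-m^0=\langle e,K_We\rangle$ are $O(\Omega^{-N})$ for every $N$. By \eqref{eq:Imm}, both sides of \eqref{eq:flux} tend to zero.
\end{proof}

Now take $W=z-V$ with $\Im z>0$, so that $R_W=(H-z)^{-1}$. This potential is admissible, with $\kappa$ bounded by a polynomial in $|z|$ and $1/\Im z$. Write $\mu(x;z)$ for $\mu(x;W)$, and $m(x;z)$, $m^0(x;z)$ for $m(\chi W)$, $m^0(\chi W)$. The functions $P^\alpha=(\chi W)_\alpha-W$ satisfy $|P^\alpha|\le C\kappa\omega$. Proposition \ref{prop:flux} and Lemma \ref{lem:var}(ii) give
\begin{gather}
\mu(x;z)=\log m^0(x;z)-\log m(x;z)+\mathcal E(x;z),\label{eq:split}\\
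\mathcal E(x;z)=-\int_0^1\!\!\int_0^1\mathcal V_{W+sP^\alpha}(P^\alpha)\d s\d\alpha,\qquad|\mathcal E(x;z)|\le C_\kappa .\label{eq:E}
\end{gather}
The function $m(x;\cdot)$ is holomorphic and maps the upper half-plane into itself. By \eqref{eq:Imm},
\begin{equation}\label{eq:dlog}
|\partial_z\log m|\le\frac{\|\chi R_{\chi W}e\|\,\|\chi R_{\chi W}^*e\|}{|m|}=\frac{\Im m}{|m|\Im z}\le\frac1{\Im z}.
\end{equation}
Thus $\log m(x;z)-\log|m(x;\iu)|$ is bounded by $C_\kappa$, and the same is true for $m^0$.

\section{Proof of Theorem \ref{thm:local}}\label{sec4}

\subsection{Proof of Theorem \ref{thm:local}(i)}
Let $\tilde\varphi$ be an almost analytic extension of $\varphi$ of sufficiently high order. Let $F$ be holomorphic in the upper half-plane and bounded by $C_\kappa$. Extend it by $F(\bar z)=\overline{F(z)}$ and put
\[
[F]_\varphi=\frac1\pi\int_\C\bar\partial\tilde\varphi(z)F(z)\d^2z .
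\]
By Stokes' theorem, $[F]_\varphi=\pi^{-1}\int\varphi(\lambda)\Im F(\lambda+\iu0)\d\lambda$ when $\Im F$ is bounded. In particular, real constants give zero.

The Helffer--Sj\"ostrand formula and \eqref{eq:diag} show that \eqref{eq:M} converges absolutely, that $2\pi M_\varphi=-[\mu]_\varphi$, and that (i) holds for $x_2\ge1/2$. For $x_2\le1/2$, formula \eqref{eq:split} gives
\begin{equation}\label{eq:Msplit}
2\pi M_\varphi(x)=[\log m]_\varphi-[\log m^0]_\varphi-[\mathcal E]_\varphi .
\end{equation}
Here $[\log m]_\varphi=\int\varphi\,\xi_x$, with $\xi_x(\lambda)=\pi^{-1}\arg m(x;\lambda+\iu0)\in[0,1]$, and likewise for $m^0$. The last term is bounded by \eqref{eq:E}. This proves (i).

By \eqref{eq:E} and \eqref{eq:dlog}, dominated convergence applies to each term of \eqref{eq:Msplit}. So it will be enough to find limits for each fixed $z$, up to real constants independent of $z$.

\subsection{Blow-up at the boundary}
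Let $x_n=t_n+\iu\epsilon_n$ with $\epsilon_n\to0$. We conjugate by the unitary $\psi\mapsto\epsilon_n\psi(t_n+\epsilon_n\,\cdot)$ and mark the transformed objects with an index $n$. The point $x_n$ becomes $\iu$. The objects $\B,\chi,\beta,\omega$ no longer depend on $n$, and $e$ becomes $\epsilon_n^{-1}e$ for a fixed $e$. On any bounded set, $D_n$ acts as $\epsilon_n^{-1}\D$ for large $n$. Formula \eqref{eq:V} is invariant, and Lemma \ref{lem:cont} applies to the rescaled operators $K_n$.

For uniformly admissible potentials and a fixed $F$, we have $\D R_nF\to0$ in $L^2_{\rm loc}(E)$. Interior regularity and Rellich's theorem then give:
\begin{quote}
$(*)$ If $R_nF\to(u,v)$ weakly, the convergence is strong in $L^2_{\rm loc}(E)$, $u$ is holomorphic and $v$ is antiholomorphic.
\end{quote}
Let $\Gamma_0$ be the orthogonal projection onto the spinors $(u,0)\in L^2(E,\C^2)$ with $u$ holomorphic.

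\begin{lemma}\label{lem:lip}
Let $t_n=t$ be a Lipschitz point.
\begin{enumerate}
\item If $\gamma(t)\in\R\setminus\{0\}$, then $R_n\to0$ strongly for all uniformly admissible potentials, and $4\pi\gamma(t)\epsilon_n\,m(x_n;z)\to1$. For $H^0$ this holds for arbitrary $t_n$.
\item Suppose that $\gamma(t)=\gamma'(t)=0$, that $t$ is a Lebesgue point of $\gamma'$, and that $V_n$ converges locally in measure to a constant matrix $V^\infty$. Then $(H_n-z)^{-1}\to(V^\infty_{11}-z)^{-1}\Gamma_0$ strongly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of $\psi\in C_c^\infty(\overline E,\C^2)$ with $v=\gamma(t)u$ on $\partial E$. For $\psi\in\mathcal G$, the spinor $\psi_n=\psi+(0,(\gamma(t+\epsilon_ny_1)-\gamma(t))u)$ lies in $\dom(D_n)$ for large $n$, and $\D\psi_n\to\D\psi$. Moreover,
\[
R_n\D\psi_n=\epsilon_n(1+R_nW_n)\psi_n\to0 .
\]
So $R_n\to0$ strongly on the closure of $\D\mathcal G$.

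Suppose that $(p,q)\perp\D\mathcal G$. Test spinors supported in $E$ show that $p$ is holomorphic. Now test with $(F(y),\gamma(t)F(\bar y))$, where $F\in C_c^\infty(\C)$. This shows that the function equal to $\overline{q(y)}$ on $E$ and to $\gamma(t)\overline{p(\bar y)}$ on the lower half-plane is entire. It is in $L^2$, so it vanishes. Hence $R_n\to0$ strongly in case (i), and $R_n(1-\Gamma_0)\to0$ strongly in case (ii).

(i) To find $m$ we use the original variables, with $x=t+\iu\epsilon$ and $R=R_{\chi W}$. For a fixed cutoff $\zeta$ around $t$, put
\[
\psi=\zeta\cdot\Big(\frac{\iu}{2\pi\gamma(y_1)(y-\bar x)},\;v_\phi\Big)\in\dom(D).
\]
Then $(D-\chi W)\psi=e+r$, where $|r|\le C/|y-\bar x|$ on the support of $\zeta$ and $r=0$ elsewhere. So $\|r\|^2\le C|\log\epsilon|$. By \eqref{eq:apriori} and \eqref{eq:Imm}, $\|R^*e\|^2\le C(1+|m|)$. Therefore
\[
\frac1{4\pi\gamma(t)\epsilon}+O(1)=\langle e,\psi\rangle=m+\langle R^*e,r\rangle=m+O\big(\sqrt{(1+|m|)|\log\epsilon|}\big),
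\]
and $4\pi\gamma(t)\epsilon m\to1$. For $H^0$ all these estimates are uniform in $t$.

(ii) The functions $u=(y-\bar w)^{-2}$, $w\in E$, span a dense subspace of the holomorphic $L^2$ functions. For such a $u$ and a cutoff $\zeta$ around $0$ with small support, put $\psi_n=\zeta(\epsilon_ny)(u,\gamma(t+\epsilon_ny_1)u)$. Then $\psi_n\in\dom(D_n)$, $\psi_n\to(u,0)$, and
\[
|D_n\psi_n|\le C|(\nabla\zeta)(\epsilon_ny)||u|+C|\zeta(\epsilon_ny)|\big(|\gamma'(t+\epsilon_ny_1)||u|+\epsilon_n^{-1}|\gamma(t+\epsilon_ny_1)||\partial u|\big).
\]
The right side tends to zero locally in measure and is dominated by $C(|u|+|y_1||\partial u|)\in L^2$. Hence $(H_n-z)^{-1}(V^\infty-z)(u,0)\to(u,0)$. Since $(0,V^\infty_{21}u)$ is orthogonal to the range of $\Gamma_0$, (ii) follows.
\end{proof}

In particular, $[\log m^0]_\varphi\to0$ as $x_2\to0$, uniformly in $x_1$. Next we find the limit of the remainder $\mathcal E$.

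\begin{lemma}\label{lem:pure}
Suppose that $(H_n-z)^{-1}\to R_\infty$ weakly.
\begin{enumerate}
\item If $R_\infty=0$, then $\mathcal E(x_n;z)\to0$.
\item Suppose that $V_n$ converges locally in measure to a constant $V^\infty$, and that $R_\infty=(V^\infty_{jj}-z)^{-1}\Gamma$, where $\Gamma$ is self-adjoint and only its $jj$ block can be nonzero. Then $\mathcal E(x_n;z)$ converges to a real number which depends only on $\Gamma$ and $j$. If $\Gamma=\Gamma_0$, then also $\epsilon_n^2m(x_n;z)\to c_0/(V^\infty_{11}-z)$, with a universal $c_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s$ and $\alpha$, and let $\tilde R$ be a weak limit point of the resolvents for the potentials $W_n+sP_n^\alpha$. The $P_n^\alpha$ are bounded and tend to zero at $\partial E$ and at infinity, uniformly in $n$. So $(*)$ lets us pass to the limit in the resolvent identity. Recall also that $R_n^0\to0$ strongly, so that $K_n$ and $R_n$ have the same weak limits.

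In case (i), $P^\alpha_n(H_n-z)^{-1}\to0$ strongly, and so $\tilde R=0$. By Lemma \ref{lem:cont} the operator $T$ in \eqref{eq:V} tends to zero in trace norm. Dominated convergence in \eqref{eq:E} gives (i).

In case (ii), $P_n^\alpha$ converges locally in measure to some $P$, and
\[
\tilde R=R_\infty+sR_\infty P\tilde R=R_\infty+s\tilde RPR_\infty .
\]
So only the $jj$ block of $\tilde R$ can be nonzero. We have $P_{jj}=(z-V^\infty_{jj})r$, with the real function $r=\chi|\beta|^{\pm2\alpha}-1$, the upper sign being for $j=1$. Write $\tilde R=(V^\infty_{jj}-z)^{-1}\tilde\Gamma$. The two identities show that $1+s\Gamma r$ has the inverse $1-s\tilde\Gamma r$, and that
\[
\tilde\Gamma=(1+s\Gamma r)^{-1}\Gamma .
\]
This operator is self-adjoint and independent of $z$ and $V^\infty$. In particular, the whole sequence converges.

By Lemma \ref{lem:cont}, the expression \eqref{eq:V} converges, and its last term tends to zero. The $jj$ entries of the limits of $p$ and $q$ are $z-V^\infty_{jj}$ times real functions. These factors cancel against those in $\tilde R$. The limit is thus $\Tr(r_1\omega\tilde\Gamma\omega)+\Tr(r_2\omega\tilde\Gamma\omega r_3\tilde\Gamma)$, with real functions $r_k$ depending only on $s,\alpha,j$. This is a real number, and \eqref{eq:E} gives the first claim.

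For the second claim take $s=1$ and $\alpha=0$. Then $\tilde\Gamma=(1-\Gamma_01_\B\Gamma_0)^{-1}\Gamma_0\ge\Gamma_0$, and $c_0=\langle e,\tilde\Gamma e\rangle>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}(ii)}
\emph{Lipschitz points with $\gamma(t)\in\R\setminus\{0\}$.} By Lemmas \ref{lem:lip}(i) and \ref{lem:pure}(i), $\mathcal E\to0$. Moreover, $\log m+\log(4\pi|\gamma(t)|\epsilon)$ tends to $0$ if $\gamma(t)>0$ and to $\iu\pi$ if $\gamma(t)<0$. Now apply \eqref{eq:Msplit}.

\emph{Zigzag points.} Almost every $t\in Z_0$ is a Lebesgue point of $\gamma'$ with $\gamma'(t)=0$. Suppose that $V$ has a boundary value at such a point. By Lemmas \ref{lem:lip}(ii) and \ref{lem:pure}(ii), $[\mathcal E]_\varphi\to0$ and
\[
[\log m]_\varphi\to\big[\log\big((V_{11}(t)-z)^{-1}\big)\big]_\varphi=\int_{V_{11}(t)}^\infty\varphi(\lambda)\d\lambda .
\]
For $Z_\infty$ we use the charge conjugation $\mathcal C\psi=\sigma_1\bar\psi$. The operator $-\mathcal CH\mathcal C$ is a local edge operator with data $-b$, $-\sigma_1\bar V\sigma_1$ and $1/\gamma$. The infinite mass condition is preserved, and the current densities of $\varphi(-\,\cdot)$ for the new operators equal $j_\varphi$ and $j^0_\varphi$. The $11$ entry of the new potential is $-V_{22}$, so the claim follows from the case of $Z_0$.

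\emph{Compact points.} Let $x=t+\iu\epsilon$. Let $q_\epsilon$ be uniformly bounded matrix functions which tend to zero uniformly outside each neighbourhood of $t$. Compactness and the resolvent identity give $\|q_\epsilon R\|+\|Rq_\epsilon\|\to0$, uniformly over the admissible potentials with a fixed $\kappa$.

First, this shows that $(H_n-z)^{-1}\to0$ weakly, so $\mathcal E\to0$. Second, it applies to $\chi(G-1)$ and to $(\chi W)_1-\chi W$. Hence the norm of the rank-one term in \eqref{eq:rank}, for the potential $\chi W$, tends to zero. By \eqref{eq:dlog}, both $\partial_z\log m$ and $\sin\arg m$ tend to zero. Since $\arg m(t+\iu\epsilon;\iu)$ is continuous in $\epsilon$, it converges to $0$ or to $\pi$. Thus $\log m(x;z)-\log|m(x;\iu)|$ tends to $0$ for all $z$, or to $\iu\pi$ for all $z$. This proves (ii).

\subsection{Proof of Theorem \ref{thm:local}(iii)}
By \eqref{eq:Msplit}, we must show that the logarithmic mean of $|[\mathcal E]_\varphi|$ tends to zero. Every sequence $x_n$ with bounded $t_n$ and $\epsilon_n\to0$ has a subsequence along which $t_n\to t$ and, for all nonreal $z$,
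\[
(H_n-z)^{-1}\to R_\infty(z)=\int(\lambda-z)^{-1}\d\Sigma(\lambda)\quad\text{weakly}.
\]
Here $\Sigma$ is a positive operator-valued measure. Along this subsequence $V_n\to V(t)$ locally uniformly.

\emph{Step 1: only one spinor component survives.} For $a\in C_c^\infty(E,\R^2)$, Lemma \ref{lem:mult} gives $\sigma\cdot a=\epsilon_n(\iu[D_n,\theta]+\{D_n,h\sigma_3\})$, with $\theta$ and $h$ independent of $n$. Therefore $\|(H_n-z)^{-1}\sigma\cdot a\,(H_n-z')^{-1}\|=O(\epsilon_n)$. By $(*)$, any two spinors $(u,v)$ and $(u',v')$ in the ranges of the operators $R_\infty(z)$ satisfy $\bar uv'=0$. These functions are real analytic, so either all first components vanish or all second components do. Since $R_\infty(z)^*=R_\infty(\bar z)$, there is an index $j$ such that only the $jj$ block of $\Sigma$ can be nonzero.

\emph{Step 2: a density which controls $\mathcal E$.} The function
\[
w(\lambda)=\frac4{\lambda^2+4}-\frac1{\lambda^2+1}=2\Im\frac1{\lambda-2\iu}-\Im\frac1{\lambda-\iu}
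\]
is positive except at $\lambda=0$. Define
\[
d(x)=\sum_{k=1}^2\Big|\int_{\B_x}\big[w(H-V_{kk}(x_1))-w(H^0-V_{kk}(x_1))\big]_{kk}(y,y)\d y\Big| .
\]
It is bounded, by \eqref{eq:diag}. Along a subsequence as above, put $\lambda_j=V_{jj}(t)$ and $\Phi=\int w(\lambda-\lambda_j)\d\Sigma(\lambda)\ge0$. Let $\rho(y)=\Phi_{jj}(y,y)\ge0$. By Lemma \ref{lem:cont},
\begin{equation}\label{eq:dlim}
d(t_n+\epsilon_ny)\to\int_{\B_y}\rho\qquad(y\in E).
\end{equation}

Suppose that $d(x_n)\to0$. Then $\rho=0$ on a disc. Since $\Phi\ge0$ and its range consists of real analytic functions, $\Phi=0$. So $\Sigma$ is concentrated at $\lambda_j$, and Lemma \ref{lem:pure}(ii) gives $[\mathcal E(x_n;\cdot)]_\varphi\to0$. As $[\mathcal E]_\varphi$ is bounded, an argument by contradiction now shows that for every $\eta>0$ there is a $C_\eta$ with
\begin{equation}\label{eq:Ed}
|[\mathcal E(x;\cdot)]_\varphi|\le\eta+C_\eta d(x)
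\end{equation}
for all $x_1\in[0,1]$ and all sufficiently small $x_2$.

\emph{Step 3: $d$ has logarithmic mean zero.} Along any subsequence as above, consider
\[
U_n(y)=\Re\big(\mu(t_n+\epsilon_ny;\lambda_j+2\iu)-\mu(t_n+\epsilon_ny;\lambda_j+\iu)\big).
\]
By \eqref{eq:split}--\eqref{eq:dlog}, $|U_n|\le C$ on $\{\epsilon_ny_2\le1/2\}$, with $C$ independent of the sequence. By Lemma \ref{lem:var}(i) and Step 1, $\Delta U_n\to(-1)^j4\pi\rho$. Hence $\int h\rho\le C\|\Delta h\|_{L^1}$ for $0\le h\in C_c^\infty(E)$.

Take $h=y_2\zeta(y_1)\zeta_N(\log y_2)$, with cutoffs chosen so that $h=y_2$ on $[-1,2]\times[e^{-N}/2,2]$. We can arrange that $\|\Delta h\|_{L^1}\le C$ uniformly in $N$. With \eqref{eq:dlim} and Fubini's theorem, this gives
\[
\limsup_{\ell\to0}\ \sup_{t\in[0,1]}\ \frac1\ell\int_{[t,t+\ell]\times[\ell e^{-N},\ell]}d(x)\frac{\d x}{x_2}\le C,
\]
where $C$ does not depend on $N$. The region $[0,1]\times[\epsilon,1/2]$ is covered by $|\log\epsilon|/N+O(1)$ layers of such boxes. So the upper limit of the logarithmic mean of $d$ is at most $C/N$ for every $N$, and hence is zero. Now \eqref{eq:Ed} finishes the proof. \qed

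\section{Proof of Theorem \ref{thm:main}}\label{sec5}

We have $j^0_{f'}-j_{f'}=-\partial_2M_{f'}$. Insert this in \eqref{eq:I} and integrate by parts. By Theorem \ref{thm:local}(i), the term containing $g'$ is $O(1/L)$. With \eqref{eq:CMS} we obtain
\begin{equation}\label{eq:IM}
I_\epsilon(f)=B_f'(b)+\int_0^1M_{f'}(t+\iu\epsilon)\d t+\int_{[0,1]\times[0,\epsilon]}j^0_{f'}(x)\d x .
\end{equation}
The last term is independent of $H$ and tends to zero with $\epsilon$. Statement (i) now follows from Theorem \ref{thm:local}(i).

Statement (ii) follows from Theorem \ref{thm:local}(ii) and dominated convergence. Indeed, $\int_{\Lambda_t}f'$ equals $-f(V_{11}(t))$ on $Z_0$, equals $f(V_{22}(t))$ on $Z_\infty$, and is zero when $\Lambda_t$ is $\emptyset$ or $\R$.

Statement (iii) follows from Theorem \ref{thm:local}(iii), since
\[
\Big|\int f'\xi_x\Big|=\Big|\int f'\big(\xi_x-\tfrac12\big)\Big|\le\frac12\int|f'| .
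\]
By \eqref{eq:main}, equality holds in \eqref{eq:sharp} for $V=0$, $\gamma\equiv0$ and $f(\lambda)=e^{-\lambda^2}$. \qed

\begin{remark}\label{rem:V}
Let $\gamma\equiv0$. Let $V$ be the scalar $1$-periodic function of $x_2$ which equals $0$ and $1$ alternately on the intervals $(1/(k+1)!,1/k!]$, $k\ge1$. Lemmas \ref{lem:lip}(ii) and \ref{lem:pure}(ii) apply along the geometric midpoints of the even intervals, and along those of the odd ones. So $I_\epsilon(f)-B_f'(b)$ has both $-f(0)/2\pi$ and $-f(1)/2\pi$ as limit points.
\end{remark}

\section{Proof of Theorem \ref{thm:counter}}\label{sec6}

The idea is that a zigzag condition can be reversed on a fixed fraction of the boundary with almost no effect on the resolvent, provided that this fraction is small and is finely distributed.

\subsection{Mixed zigzag conditions}
Let $F\subset(0,\delta)+\Z$ be open and $1$-periodic, with finitely many components in each period. Write $|F|$ for the measure of $F\cap[0,1]$. Let $T_F$ be the closure of $-2\iu\bar\partial+bx_2$ on the functions in $C_c^\infty(\overline E)$ which vanish near $\overline F$. Then
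\[
H_F=\begin{pmatrix}0&T_F^*\\T_F&0\end{pmatrix}
\]
is a periodic local edge operator, with $\gamma=\infty$ on $F$ and $\gamma=0$ outside $\overline F$. By \eqref{eq:main}, its edge current is
\begin{equation}\label{eq:IF}
B_f'(b)+\frac{f(0)}{2\pi}(2|F|-1).
\end{equation}

\begin{lemma}\label{lem:flip}
There is a $p>0$ with the following property. For every $F$ as above there are sets $F_n$ of the same kind such that $H_{F_n}\to H_F$ in the strong resolvent sense and $\big||F_n|-|F|\big|\ge p\delta/3$.
\end{lemma}

\begin{proof}
Put $q(y)=-e^{2\pi\iu y}-\frac12e^{4\pi\iu y}$. Then $\Re q\le3/4$ on $\overline E$ and $q(0)=-3/2$. Choose $p$ so small that $\Re q\le-5/4$ within distance $3p$ of $\Z$. Let $0\le\eta\le1$ be smooth and $1$-periodic, equal to $0$ within distance $2p$ of $\Z$ and to $1$ beyond distance $3p$. The function
\[
\Psi_n(y)=\eta(ny)\,n^{q(ny)/2}
\]
vanishes near $\mathcal A_n=\{t\in\R:\operatorname{dist}(nt,\Z)\le p\}$.

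On every bounded subset of $E$ we have $\|\bar\partial\Psi_n\|^2=O(n^2\cdot n^{-5/4}\cdot n^{-1})\to0$. Also, $|\Psi_n|^2\le n^{3/4}$ everywhere, and $\Psi_n\to1$ uniformly on $\{y_2\ge n^{-1}\log n\}$. So $\Psi_n\to1$ in $L^2$ on bounded sets. Consequently, for $u,v\in C_c^\infty(\overline E)$, we have $\Psi_nu\to u$ in the graph norm of $\bar\partial$, and $\overline{\Psi_n}v\to v$ in the graph norm of $\partial$.

Strong resolvent convergence follows if every element of a core of $H_F$ is a graph limit of elements of $\dom(H_{F_n})$. We check this in two cases.

\emph{Case $|F|\le\delta/2$.} Let $F_n$ be the union of $F$ and the interior of $\mathcal A_n\cap((0,\delta)+\Z)$. Then $|F_n|-|F|\to2p(\delta-|F|)\ge p\delta$. For the second component, $T_F^*\subset T_{F_n}^*$. For $u$ in the defining core of $T_F$, we have $\Psi_nu\in\dom(T_{F_n})$.

\emph{Case $|F|>\delta/2$.} Let $J\subset F$ be a periodic union of compact intervals, finitely many per period, with $|J|\ge|F|/2$. Put $F_n=F\setminus(\mathcal A_n\cap J)$. Then $|F|-|F_n|\to2p|J|\ge p\delta/2$. For the first component, $T_F\subset T_{F_n}$.

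For the second component, it suffices to consider $v\in\dom(T_F^*)$ with bounded support. Take a smooth periodic $\zeta$, equal to $1$ near $J$, whose support meets $\partial E$ only inside $F$. Then $(1-\zeta)v\in\dom(T_{F_n}^*)$. By vertical translation and mollification, $\zeta v$ is a graph limit of functions $v'\in C_c^\infty(\overline E)$ whose supports meet $\partial E$ only inside $F$. For these functions, $\overline{\Psi_n}v'\in\dom(T_{F_n}^*)$.

In both cases we discard finitely many $n$.
\end{proof}

\subsection{Passing to the limit}
For fixed $\epsilon$, the quantity $I_\epsilon(f)$ is continuous under strong resolvent convergence of local edge operators. This follows from \eqref{eq:IM}, Lemma \ref{lem:cont} and the bound \eqref{eq:diag}, which is uniform in the boundary condition.

Fix a dense sequence $(\psi_l)$ in $L^2(E,\C^2)$ and start from $F^1=\emptyset$. Given $F^k$, choose $\epsilon_k<1/k$ such that $I_{\epsilon_k}(f)$ for $H_{F^k}$ is within $2^{-k}$ of its limit \eqref{eq:IF}. Then use Lemma \ref{lem:flip} to choose $F^{k+1}$ such that:
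\begin{itemize}
\item $\big||F^{k+1}|-|F^k|\big|\ge p\delta/3$;
\item for all $l\le k$, the numbers $I_{\epsilon_l}(f)$ and the vectors $(H_F\pm\iu)^{-1}\psi_l$ change by less than $2^{-k}$ when $F^k$ is replaced by $F^{k+1}$.
\end{itemize}
The resolvents $R_k(\pm\iu)$ of $H_{F^k}$ converge strongly, and the ranges of the limits contain $C_c^\infty(E,\C^2)$. By \cite[Theorem VIII.22]{RS}, strong limits of this kind with dense range are the resolvents of a self-adjoint operator $H$.

This operator extends $H_b|_{C_c^\infty(E,\C^2)}$, is periodic, and has $\gamma=0$ outside $[0,\delta]+\Z$. It is local, because the identity $\theta R_k=R_k\theta-\iu R_k(\sigma\cdot\nabla\theta)R_k$ passes to the limit. For $H$ we have
\[
I_{\epsilon_k}(f)=B_f'(b)+\frac{f(0)}{2\pi}(2|F^k|-1)+O(2^{-k}).
\]
Since $f(0)\ne0$ and $|F^k|$ does not converge, $I_\epsilon(f)$ has no limit. \qed

\begin{thebibliography}{99}
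\bibitem{AC} Y. Aharonov, A. Casher, Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field, Phys. Rev. A 19 (1979), 2461--2462.
\bibitem{Bal} G. Bal, A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems, arXiv:2610.05616.
\bibitem{BCLRS} J.-M. Barbaroux, H. D. Cornean, L. Le Treust, N. Raymond, E. Stockmeyer, Magnetic Dirac systems: Violation of bulk-edge correspondence in the zigzag limit, arXiv:2401.12569.
\bibitem{CMS} H. D. Cornean, M. Moscolari, K. S. S\o rensen, Bulk-edge correspondence for unbounded Dirac--Landau operators, J. Math. Phys. 64 (2023), 021902; arXiv:2208.02218.
\bibitem{CMT} H. D. Cornean, M. Moscolari, S. Teufel, From orbital magnetism to bulk-edge correspondence, arXiv:2107.13456.
\bibitem{DS} G. De Nittis, H. Schulz-Baldes, Spectral flows associated to flux tubes, arXiv:1405.2054.
\bibitem{GL} M. J. Gruber, M. Leitner, Spontaneous edge currents for the Dirac equation in two space dimensions, arXiv:math-ph/0409021.
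\bibitem{JT} H. Jud, C. Tauber, Classifying bulk-edge anomalies in the Dirac Hamiltonian, arXiv:2403.04465.
\bibitem{KS} J. Kellendonk, T. Stoiber, The role of self-adjoint extensions in the bulk-edge correspondence, arXiv:2510.01368.
\bibitem{Kh} S. V. Khrushchev, The problem of simultaneous approximation and of removal of the singularities of Cauchy type integrals, Trudy Mat. Inst. Steklov. 130 (1978), 124--195.
\bibitem{LMTW} J. Lampart, M. Moscolari, S. Teufel, T. Wessel, Equality of magnetization and edge current for interacting lattice fermions at positive temperature, arXiv:2403.17566.
\bibitem{LP} P. D. Lax, R. S. Phillips, Local boundary conditions for dissipative symmetric linear differential operators, Comm. Pure Appl. Math. 13 (1960), 427--455.
\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics I: Functional Analysis, Academic Press, 1980.
\end{thebibliography}

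\end{document}
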